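\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\LARGE\bf Frame-Fixed Canonical Gravity at Non-Zero Super-Momentum:
a Sharp Threshold and a Well-Posed Hamiltonian\\}
\vspace*{1.8cm}
PACS 04.20.Ex, 04.20.Fy, 04.60.Ds
\vspace*{1cm}\\
{\bf Abstract\\}
\end{center}
Fixing the reference frame replaces the Wheeler--DeWitt equation by a
Schr\"odinger equation, whose formal classical limit is General Relativity
with a reference fluid. We determine when this limit exists, for a
synchronous frame on the 3-torus and without symmetry assumptions. A non-zero
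super-momentum makes waves of wave number $k$ grow at a rate proportional to
$k^{1/3}$. We prove that the nonlinear equations are locally well posed in the
Gevrey class of order 3, that this order is optimal, and that generic Sobolev
data have no solution of comparable regularity. The linear quantum
fluctuations about a smooth solution admit a state with distributional second
moments if and only if its super-momentum vanishes.\\
We then modify the frame fixing. The new Hamiltonian is still linear in the
super-Hamiltonian, is defined on the whole phase space, and gives the same
solutions at zero super-momentum. Its classical limit, gravity with two dusts,
is well posed for all sufficiently regular Sobolev data, and the fluctuations
about each of its smooth solutions admit such states.
\end{titlepage}

\section{Introduction}

In DeWitt's canonical quantization of gravity \cite{DeW} the constraints
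annihilate the physical states, which therefore do not evolve. One way to
recover an evolution is to fix the reference frame before quantizing.
Kucha\v{r} and Torre \cite{KT} imposed the Gaussian coordinate conditions and
obtained a Schr\"odinger equation, together with a source that has the form of
a heat-conducting dust. Montani \cite{Mon} reached a similar equation through
the kinematical action, setting the super-momentum of that action to zero.
Mercuri and Montani \cite{MM} removed this restriction. Their main result is a
Schr\"odinger dynamics, with a formally conserved inner product, whose formal
semiclassical limit is General Relativity with a fluid. The values of the
super-Hamiltonian and of the super-momentum are the energy and momentum
densities of this fluid.

The same Hamiltonian has since appeared in other settings. Giesel and Thiemann
\cite{GT} single it out as the simplest one that reduces all the constraints;
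the alternative of Brown and Kucha\v{r} \cite{BK} contains the square root of
an indefinite expression, and that of Husain and Paw\l owski \cite{HP} fixes
only the time. It is also the Hamiltonian of the unconstrained gravity of
Kaplan, Melia and Rajendran \cite{KMR}, where the fluid is proposed as dark
matter. Its heat flux is discussed in \cite{DG,Mag}; in \cite{DG} it is treated
to first order about an isotropic universe, where it redshifts away.

A semiclassical limit presupposes that the classical equations have solutions,
and that small fluctuations can be propagated along them. At zero
super-momentum one has ordinary dust, whose Cauchy problem is well posed
\cite{CB,Frd}. Away from this case we have found only partial information. The
Arnowitt--Deser--Misner (ADM) equations with fixed lapse and shift are weakly
hyperbolic \cite{FG}, but this alone does not decide whether solutions exist
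\cite{Ren}. Khokhlov and Novikov \cite{KN} found, by a short-wave analysis of
gauge modes on the constraint surface, that all fixed gauges other than the
synchronous one are ill posed. The case left open is thus the synchronous
frame off the constraint surface, which is the one used in \cite{KT,GT,KMR}
and in the interpretation of the fluid in \cite{MM}.

The aim of this paper is to settle that case, and then to extend the
semiclassical limit to arbitrary super-momentum. We find that the Hamiltonian
of \cite{MM} has such a limit only in a very smooth class of fields, which we
identify exactly, and that one additional term removes the restriction. We
treat pure gravity with a cosmological constant on the torus $\TT$. Our quantum
statements concern the linear fluctuations about a classical solution; we do
not construct a non-perturbative Hilbert space.

The tools are adapted from earlier work: the frame formulation of Friedrich
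\cite{Frd}, Gevrey energies with decreasing radius \cite{FT,LO}, oscillating
test functions in the manner of Lax \cite{Lax}, and the recovery of a
derivative along the flow of a dust \cite{CB,HS}. Nonlinear ill-posedness
theorems of a similar kind, for non-hyperbolic systems, are due to
M\'etivier \cite{Met}.

Section \ref{s2} recalls the Hamiltonian formulation. Section \ref{s3}
identifies the effect of the super-momentum on short waves. In Section
\ref{s4} we prove existence in the Gevrey class 3, and in Section \ref{s5} we
show that this cannot be improved. Section \ref{s6} treats the quantum
fluctuations, and Section \ref{s7} the revised frame fixing.

\section{Hamiltonian formulation in a fixed frame}\label{s2}

Let $h_{ij}$ be the 3-metric, $D$ its connection, $R$ its scalar curvature and
$n$ the unit normal. The extrinsic curvature $K_{ij}$ is taken positive for
expansion, $\theta$ is its trace, and $p^{ij}=\sqrt h\,(K^{ij}-\theta h^{ij})$.
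The super-Hamiltonian and the super-momentum are
\begin{equation}
\mathcal H=-2\sqrt h\,\rho,\qquad \mathcal H_i=2J_i,\qquad J_i=\sqrt h\,q_i,
\end{equation}
where
\begin{equation}\label{rhoq}
\rho=\tfrac12\left(R+\theta^2-K_{ij}K^{ij}\right)-\Lambda,\qquad
q_i=D_i\theta-D^jK_{ij}.
\end{equation}
We define $T_{\alpha\beta}=G_{\alpha\beta}+\Lambda g_{\alpha\beta}$. By the
Gauss--Codazzi relations, $\rho$ and $q$ are the energy and momentum densities
of this tensor with respect to $n$. For
$\mathbf H[N,N^i]=\int(N\mathcal H+N^i\mathcal H_i)\,d^3x$, the first Hamilton
equation is the definition of $K$, and the variation of the action gives the
identity
\begin{equation}\label{force}
\partial_tp^{ij}+\frac{\delta\mathbf H[N,N^i]}{\delta h_{ij}}
=N\sqrt h\,T^{ij}_\perp ,
\end{equation}
where $T_\perp$ is the spatial projection of $T$.

The frame-fixed theory is $i\hbar\,\partial_t\Phi=\widehat{\mathbf H}\Phi$,
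with $N$ and $N^i$ prescribed and no constraints imposed. We take $N=1$,
$N^i=0$ and write $\mathbf H=\int\mathcal H\,d^3x$; any frame with $N=N(t)$
reduces to this one by a change of coordinates. The Hamilton equations state
that $T_\perp=0$, that is
\begin{equation}\label{ham}
\partial_th_{ij}=2K_{ij},\qquad
\partial_tK_{ij}=-R_{ij}-\theta K_{ij}+2K_{ik}K^k{}_j
+\left(\tfrac12\rho+\Lambda\right)h_{ij}.
\end{equation}
The data $(h,K)$ are free, and $\rho$ stands for the expression (\ref{rhoq}).
The form of the ADM equations common in numerical work differs from
(\ref{ham}) by a multiple of $\rho h_{ij}$, and behaves differently off the
constraint surface \cite{Fri}. The Cauchy--Kovalevskaya theorem applies to
(\ref{ham}), so analytic data have local analytic solutions.

\section{Physical interpretation of the super-momentum}\label{s3}

On a solution of (\ref{ham}) we have
$T^{\alpha\beta}=\rho n^\alpha n^\beta+n^\alpha q^\beta+q^\alpha n^\beta$, and
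the contracted Bianchi identity gives \cite{KT,DG}
\begin{equation}\label{cons}
\partial_tJ_i=0,\qquad \partial_t(\sqrt h\,\rho)=-\partial_i(h^{ij}J_j).
\end{equation}
The flux term in the second law is absent from the continuity equation of
\cite{MM}, but the Hamiltonian flow requires it. It contains a derivative of
the metric, and it is the source of the instability.

To study it we use an orthonormal frame $e_a=e_a^i\partial_i$, parallel
transported along $n$, with connection coefficients
$\Gamma_{abc}=h(D_{e_a}e_b,e_c)$. Let $E_{ab}$ and $B_{ab}$ be the electric and
magnetic parts of the Weyl tensor. The frame components
$U=(e,\Gamma,q,K,\rho,E,B)$ of any solution satisfy
\begin{equation}\label{frame}
\begin{aligned}
\partial_te_a^i&=-K_{ab}e_b^i, &\partial_t\Gamma&=\mathcal P,\\
\partial_tq_a&=-\theta q_a-K_{ab}q_b, &
\partial_t\rho&=-e_aq_a+\mathcal P,\\
\partial_tK_{ab}&=-E_{ab}-\left(\tfrac\rho6-\tfrac\Lambda3\right)\delta_{ab}
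-K_{ac}K_{cb},\quad &
\partial_tB&=-\operatorname{curl}E+\mathcal P,\\
\partial_tE_{ab}&=(\operatorname{curl}B)_{ab}-\tfrac12e_{\la a}q_{b\ra}
+\mathcal P.
\end{aligned}
\end{equation}
Here angle brackets denote the symmetric trace-free part,
$(\operatorname{curl}B)_{ab}=\eta_{cd\la a}e_cB_{b\ra d}$ with $\eta$ the
permutation symbol, and each $\mathcal P$ is a polynomial of degree at most
two in $\Gamma,q,K,\rho,E,B$, with constant coefficients and no constant term.

The equations for $K,\rho,q,E,B$ are equations (29), (31), (35), (36), (40)
and (41) of \cite{EvE}, with zero acceleration, vorticity, pressure and
anisotropic stress. The one for $e$ is $[n,e_a]=-K_{ab}e_b$. The one for
$\Gamma$ is
$\partial_t\Gamma_{abc}=g(\mathrm{Riem}(n,e_a)e_b,e_c)-K_{ad}\Gamma_{dbc}$,
whose curvature term is linear in $B$ and $q$. We shall use (\ref{frame}) only
as a consequence of (\ref{ham}).

Apart from the curls, which are symmetric hyperbolic, the only derivatives in
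(\ref{frame}) fall on $q$. Thus the curvature drives $K$, $K$ drives $q$, and
the gradient of $q$ drives the curvature: one derivative is lost in three time
integrations. We now make this quantitative.

Let $U$ be a smooth solution. The difference $W$ of a second solution from $U$
obeys
\begin{equation}\label{diff}
\partial_tW=\mathcal LW+Q(W),
\end{equation}
where $\mathcal L$ is the linearized operator and $Q$ is bilinear in $W$ and
$(W,\partial_xW)$. Fix a constant covector $\xi$, and put $\xi_a=e_a^i\xi_i$,
$\nu_a=\xi_a/|\xi|$. Near a given point we rotate the components of $W$
smoothly so that $\nu$ is constant. We then set
$W=e^{i\xi\cdot x/\eps^3}\mathsf Dw$, where $\mathsf D$ multiplies the $q$
components by $\eps^2$, the $K$ components by $\eps$, and the others by 1. The
linearized equation becomes
\begin{equation}\label{scaled}
\eps\,\partial_tw=(\eps^{-2}\mathsf S+\mathsf M+\eps\mathsf R)w ,
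\end{equation}
where $\mathsf R$ is a first order operator in $x$, with smooth coefficients
that are polynomial in $\eps$.

The matrix $\mathsf S$ acts only on $(w_E,w_B)$, which it maps to
$(\mathsf Cw_B,-\mathsf Cw_E)$, with
$(\mathsf CX)_{ab}=i\eta_{cd\la a}\xi_cX_{b\ra d}$. The matrix $\mathsf C$ is
Hermitian, with simple eigenvalues $0,\pm|\xi|/2,\pm|\xi|$, and its kernel is
spanned by $\nu_{\la a}\nu_{b\ra}$. Hence $\mathsf S$ is $|\xi|$ times a
constant anti-Hermitian matrix. The non-zero components of $\mathsf Mw$ are
\begin{equation}
\begin{aligned}
(\mathsf Mw)_q&=-(\operatorname{tr}w_K)\,q-w_Kq, &
(\mathsf Mw)_K&=-w_E-\tfrac16w_\rho\,\mathbf 1,\\
(\mathsf Mw)_\rho&=-i\,\xi\cdot w_q, &
(\mathsf Mw)_E&=-\tfrac i2\,\xi_{\la a}(w_q)_{b\ra}.
\end{aligned}
\end{equation}

Let $\Pi$ be the orthogonal projection on $\ker\mathsf S$, and let
$\mathsf M_0$ be $\Pi\mathsf M\Pi$, acting on this kernel. It maps the three
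blocks $(\rho,E)\to K\to q\to(\rho,E)$ cyclically and vanishes on the others.
The last of these maps has rank one: it sends $w_q$ to $-i\xi\cdot w_q$ times
the vector $w_\rho=1$, $w_E=\frac12\nu_{\la a}\nu_{b\ra}$. This vector is sent
to $w_K=-\frac12\nu\otimes\nu$, then to $w_q=\frac12(q+(\nu\cdot q)\nu)$, and
then to $-i\xi\cdot q$ times itself. The non-zero eigenvalues of $\mathsf M_0$
are therefore the three simple roots of
\begin{equation}\label{disp}
\zeta^3=-i\,\xi_iq^i .
\end{equation}

For $\xi_iq^i>0$ exactly one root has positive real part, namely
$\zeta=(\xi_iq^i)^{1/3}e^{-i\pi/6}$. Let $\ell$ be its left eigenvector. The
$q$ component of $\ell$ is proportional to $\xi$, and it is not zero, since
otherwise the cyclic structure would give $\ell=0$. We normalize it by
$\ell_q=\xi$. In the original variables, this root corresponds to the growth
rate $\frac{\sqrt3}2|k_iq^i|^{1/3}$ for the wave vector $k$. It vanishes with
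the background flux, so it is invisible to first order about an isotropic
universe.

To excite this mode it is enough to replace the initial $K_{ij}$ by
$K_{ij}+fh_{ij}$, keeping $h$ and the frame fixed. By the Gauss--Codazzi
relations the initial difference, which we call $W_f$, has the components
\begin{equation}\label{Wf}
\delta K_{ab}=f\delta_{ab},\quad \delta q_a=2e_af,\quad
\delta\rho=2\theta f+3f^2,\quad \delta E_{ab}=fK_{\la ab\ra},
\end{equation}
and no others.

\section{Existence of the classical limit}\label{s4}

Put $\la k\ra=1+|k|$. A function on $\TT$ belongs to the Gevrey class
$\mathcal G^\sigma$ if the norm
$\|e^{\lambda\la k\ra^{1/\sigma}}\hat f\|_{\ell^2}$ is finite for some
$\lambda>0$. These classes grow with $\sigma$, and they are stable under
differentiation, products and composition with analytic functions.

\begin{theorem}\label{t1}
For all data $(h,K)\in\mathcal G^3$ with $h>0$, equations (\ref{ham}) have a
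unique solution on some interval $[0,T]$ that is bounded in a $\mathcal G^3$
norm. For data in a small ball of such a norm, $T$ is uniform and the solution
depends on the data in a Lipschitz way, with values in any $C^m$.
\end{theorem}

\noindent\emph{Proof.} We first derive an estimate for analytic solutions,
distributing the loss of one derivative equally among the three steps of the
cycle. For $0<\lambda_0\le1$, $0\le a_0\le1$ and $L,M\ge1$, set
$\lambda=\lambda_0-Mt$, $a=a_0e^{-Mt}$ and
\[
\varpi(k)=\exp\left(\lambda\la k\ra^{1/3}+a\min(\la k\ra,L)\right),\qquad
\omega(k)=\la k\ra^{1/3}+a\min(\la k\ra,L).
\]
Then $\partial_t\varpi=-M\omega\varpi$ and
$\varpi(k)\le\varpi(l)\varpi(k-l)$. The norms
$\|f\|_r=\|\la k\ra^r\varpi\hat f\|_{\ell^2}$ therefore satisfy
\[
\|fg\|_r\le C(\|f\|_r\|g\|_2+\|f\|_2\|g\|_r),\qquad r\ge0 .
\]
Here and below $C$ does not depend on $\lambda_0,a_0,L,M$. With $s=3$ we define
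\[
X^2=\|q\|_{s+2/3}^2+\|K\|_{s+1/3}^2+\|(e,\Gamma,\rho,E,B)\|_s^2,
\]
and we let $Y$ be the same norm with the additional multiplier $\omega^{1/2}$.
Thus $Y$ controls $1/6$ of a derivative more than $X$.

The time dependence of the weight contributes $-2MY^2$ to $dX^2/dt$. The three
terms of the cycle are bounded by
\begin{align*}
\|q\|_{s+5/6}\,\|Kq\|_{s+1/2}&\le CXY^2,\\
\|K\|_{s+1/2}\,\|(E,\rho)\|_{s+1/6}&\le CY^2,\\
\|(E,\rho)\|_{s+1/6}\,\|e\,\partial q\|_{s-1/6}&\le CXY^2 .
\end{align*}
The other undifferentiated terms contribute at most $C(1+X)Y^2+C$.

For the curls, put $A(k)=\la k\ra^s\varpi(k)$. We have
\begin{multline*}
\la l\ra\,|A(k)-A(l)|\le C\varpi(l)\varpi(k-l)\\
\times\left[\la k-l\ra\la l\ra^s\omega(k)^{1/2}\omega(l)^{1/2}
+\la k-l\ra^s\la l\ra\right].
\end{multline*}
Indeed, if $|k-l|\le\la l\ra/2$ we integrate the bound
$|\nabla A|\le CA\omega/\la\cdot\ra$ along the segment from $l$ to $k$. In the
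opposite case $\la k\ra+\la l\ra\le C\la k-l\ra$, and we bound $A(k)$ and
$A(l)$ separately. Since $\sum\la k\ra\varpi|\hat f|\le C\|f\|_s$, Young's
inequality shows that the commutators of the multiplier $A$ with the curls
contribute at most $CXY^2$. Once $A$ has been commuted, the two curl terms
cancel after an integration by parts, up to $CX^3$. Altogether,
\begin{equation}\label{energy}
\frac{dX^2}{dt}\le-2MY^2+C(1+X)Y^2+C .
\end{equation}
If $X(0)\le X_0$, we choose $2M\ge C(2+X_0)$ and
$T=\min(\lambda_0/2M,1/2C)$. Then $X\le X_0+1$ on $[0,T]$, as long as the
solution exists.

Now take data in $\mathcal G^3$, the initial frame $e=h^{-1/2}$, and
$\lambda_0$ so small that $e$, $e^{-1}$ and $K_{ab}$ have finite norm
$\|\cdot\|_{s+3}$ for $a_0=0$. Truncating the Fourier series of $e$ and
$K_{ab}$ gives analytic data. The quantities $U(0)$ are polynomials in $e$,
$e^{-1}$, $K_{ab}$ and their derivatives up to second order, and inversion is
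continuous in a Banach algebra. Hence $X(0)$, for $a_0=0$, is bounded uniformly
in the truncation. By dominated convergence each truncation has an $a_0>0$ for
which $X(0)$ is at most twice this bound, for every $L$.

Letting $L\to\infty$, the estimate shows that the corresponding analytic
solution keeps a positive radius of analyticity and a bounded analytic norm up
to time $T$. Its frame stays invertible, since
$\partial_t\det e=-\theta\det e$. The Cauchy--Kovalevskaya theorem therefore
extends it to all of $[0,T]$, and $T$ does not depend on the truncation. By the
Arzel\`a--Ascoli theorem a subsequence converges in every $C^m$ to a solution
of (\ref{ham}) that is bounded in $\mathcal G^3$.

Finally, consider two solutions bounded in $\mathcal G^3$. Their difference
satisfies a homogeneous linear system of the form (\ref{frame}), with the
additional terms $\delta e\,\partial(q,E,B)$. After reducing $\lambda_0$, these
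have bounded coefficients in our norms. The same computation, with $a_0=0$ and
$M$ large, shows that the norm $X$ of the difference does not increase. This
gives the Lipschitz bound on a short interval and, by repetition, uniqueness.
\qed

\section{Loss of the classical limit for less regular data}\label{s5}

We first construct test functions that detect the unstable mode.

\begin{lemma}\label{l1}
Let $U$ be a smooth solution on $[0,T]$ with $J\not\equiv0$, and let $d$ be any
integer. There are a covector $\xi$, a cut-off function $\chi(x)$ and functions
$\Psi_\eps(t,x)$, vanishing at $t=T$, with the following properties as
$\eps\to0$.
\begin{itemize}
\item[(i)] $e^{i\xi\cdot x/\eps^3}\Psi_\eps$ and each of its $x$-derivatives
are $O(\eps^{-2}e^{-ct/\eps})$, with $c>0$.
\item[(ii)] $r_\eps=(\partial_t+\mathcal L^T)\Psi_\eps$ and its first $d$
$x$-derivatives are $O(\eps^d)$; here $\mathcal L^T$ is the formal transpose.
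\item[(iii)] For $f=\eps^p\chi\cos(\xi\cdot x/\eps^3)$ with $p\ge5$, one has
$|\int\Psi_\eps(0)\cdot W_f\,d^3x|\ge c\,\eps^{p-5}$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Choose $\xi$ and a small ball on which $\xi_iq^i>0$ at
$t=0$, and a real $\chi\not\equiv0$ supported in it. Let $\zeta(x)$ and
$\ell(x)$ be the unstable root and its left eigenvector at $t=0$. With
$\tau=t/\eps$, we look for a formal solution
\[
\psi=e^{-\zeta(x)\tau}\sum_{j\ge0}\eps^j\psi_j(\tau,x)
\quad\text{of}\quad
\partial_\tau\psi+(\eps^{-2}\mathsf S+\mathsf M+\eps\mathsf R)^T\psi=0,
\]
where each $\psi_j$ is a polynomial in $\tau$ and $\psi_0=\chi\ell$.

Expand the coefficients in powers of $t=\eps\tau$. Since $\mathsf S^T$ is
invertible on the range of $1-\Pi$, the projection of the equation by $1-\Pi$
determines $(1-\Pi)\psi_j$ algebraically from the preceding terms; it vanishes
for $j=0,1$. The projection by $\Pi$ then reads
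\[
(\partial_\tau-\zeta+\mathsf M_0^T|_{t=0})\,\Pi\psi_j
=\text{a known polynomial in }\tau .
\]
The eigenvalue $\zeta$ is simple, so its spectral projection is smooth in $x$.
On its eigenline we integrate in $\tau$. On the complementary invariant
subspace $\mathsf M_0^T-\zeta$ is invertible, and the Neumann series in
$\partial_\tau$ terminates on polynomials. Thus every $\psi_j$ exists, is
smooth, and is supported in the support of $\chi$.

We truncate the series at a high order, multiply by a cut-off in $t$ equal to
1 near $t=0$, and set $\Psi_\eps=e^{-i\xi\cdot x/\eps^3}\mathsf D^{-1}\psi$,
undoing the rotation. Powers of $\tau$ are absorbed by the exponential, which
gives (i) and (ii). By (\ref{Wf}) and $\ell_q=\xi$, the integral in (iii)
equals $\eps^{p-5}\left(i\int\chi^2|\xi|^2d^3x+O(\eps)\right)$. \qed

An integration by parts gives, for any $W$,
\begin{equation}\label{pair}
\int\Psi_\eps(0)\cdot W(0)\,d^3x=-\int_0^T\!\!\int
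\left[\Psi_\eps\cdot(\partial_t-\mathcal L)W+r_\eps\cdot W\right]d^3x\,dt .
\end{equation}
This identity leads to non-existence for the nonlinear equations. Recall that
a meagre set is a countable union of nowhere dense sets; by Baire's theorem its
complement is dense.

\begin{theorem}\label{t2}
Let $r\ge4$ and $m$ be integers with $3r/4<m\le r$. Among the data
$(h,K)\in H^r\times H^r$ with $h>0$, those for which (\ref{ham}) has a solution
$h\in W^{m+2,\infty}((0,T)\times\TT)$, for some $T>0$, form a meagre set.
\end{theorem}

\noindent In particular, no fixed loss of derivatives restores existence for
all large $r$.

\medskip
\noindent\emph{Proof.} Let $\mathcal F_j$ be the set of data having a solution
on $[0,1/j]$ with $h\ge1/j$ and $W^{m+2,\infty}$ norm at most $j$. It is closed
by the Arzel\`a--Ascoli theorem, so it suffices to show that it has no interior.

Suppose that it contains a ball. This ball contains an analytic datum, and by
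(\ref{Wf}) we may assume $J\not\equiv0$ for it. Let $U$ be its analytic
solution on some $[0,T]$ with $T\le1/j$. We perturb the datum by the function
$f$ of Lemma \ref{l1}, with $p=3r+1$. The perturbation is $O(\eps)$ in $H^r$,
so for small $\eps$ the new datum lies in $\mathcal F_j$. The difference $W$ of
the two solutions satisfies (\ref{diff}), with $W(0)=W_f$, and it is bounded in
$W^{m,\infty}$ uniformly in $\eps$.

For $i<m$, equation (\ref{diff}) expresses $\partial_t^iW(0)$ as a sum of
products of derivatives of $W_f$, with smooth coefficients and at most $i$
derivatives in each product. Hence $\partial_t^iW(0)=O(\eps^{3r-2-3i})$. As
$i<m\le r$, the exponent is at least $m-i$, and Taylor's formula gives
\[
\|W(t)\|_{L^\infty}\le C(\eps+t)^m .
\]
By the Gagliardo--Nirenberg inequalities in $x$,
\[
\|Q(W)(t)\|_{W^{m-1,\infty}}\le C\|W(t)\|_{L^\infty}\|W(t)\|_{W^{m,\infty}}
\le C(\eps+t)^m .
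\]
We insert this in (\ref{pair}) and integrate by parts $m-1$ times against the
oscillating factor. Lemma \ref{l1} yields
\[
c\,\eps^{3r-4}\le C\eps^{3(m-1)-2}\int_0^\infty e^{-ct/\eps}(\eps+t)^m\,dt
+C\eps^d\le C\eps^{4m-4}+C\eps^d .
\]
For $d\ge4m$ and $\eps\to0$ this contradicts $4m>3r$. \qed

To show that the order 3 in Theorem \ref{t1} is optimal we use a helical
solution, of Bianchi type VII$_0$. Write $z=x^3$,
$\vartheta^1=\cos z\,dx^1+\sin z\,dx^2$ and
$\vartheta^2=-\sin z\,dx^1+\cos z\,dx^2$. The metrics
$h=h_{33}(t)\,dz^2+h_{AB}(t)\vartheta^A\vartheta^B$ are those invariant under
the horizontal translations, the screw motions and the half-turn of the
covering space. For them (\ref{ham}) reduces to ordinary differential
equations. We take the data
\[
h=dz^2+2(\vartheta^1)^2+(\vartheta^2)^2,\qquad
K_{ij}=\kappa\,\partial_zh_{ij},\qquad\kappa>0 .
\]
Then $q_z=\frac12K^{ij}\partial_zh_{ij}=\kappa/2$, and by (\ref{cons}) $q^z$
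stays positive on an interval $[0,T]$ of existence.

\begin{theorem}\label{t3}
Let $\sigma>3$, and consider the helical solution, with any $\kappa>0$.
\begin{itemize}
\item[(a)] The linearized equations have data in $\mathcal G^\sigma$ with no
solution on any time interval, even among continuous functions of $t$ with
values in distributions.
\item[(b)] There are analytic perturbations of the data, of size $d_k\to0$ in
any given $\mathcal G^\sigma$ norm, such that every corresponding $C^4$
solution of (\ref{ham}) on $[0,T]$ differs from the helical one by at least
$d_k^{1/2+o(1)}$ in $C^4$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} In an invariant frame, $e_a^3$ and the components of $U$
other than $e$ depend only on $t$, while $e_a^1$ and $e_a^2$ depend on $t$ and
$z$. Take the Fourier coefficient of wave vector $(0,0,k)$ of the components of
$W$ other than $\delta e$. In the linearized problem it satisfies a closed
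system of ordinary differential equations. This system is (\ref{scaled}), with
$\xi=dz$, $\eps=k^{-1/3}$ and $\mathsf R$ a bounded matrix.

A substitution $w\to(1+\eps^2\mathsf G(t))w$ adds $[\mathsf S,\mathsf G]$ to
$\mathsf M$, up to $O(\eps^2)$. Since $\mathsf S$ is invertible on its range, we
can use it to remove the blocks of $\mathsf M$ that connect the kernel and the
range of $\mathsf S$. The block of $\mathsf M$ on the range is zero. The matrix
in (\ref{scaled}) thus becomes
$\mathsf M_0\oplus\eps^{-2}\mathsf S+O(\eps)$.

Let $w_+=\ell\cdot w$ be the unstable component, and let $w_-$ collect the
others. The remaining eigenvalues of $\mathsf M_0$ have non-positive real part.
Solving a Lyapunov equation therefore gives a Hermitian norm, smooth in $t$, in
which
\[
\left|\frac{d|w_+|}{dt}-\frac{\operatorname{Re}\zeta}{\eps}|w_+|\right|
\le C|w|,\qquad
\frac{d|w_-|}{dt}\le\frac{\operatorname{Re}\zeta}{2\eps}|w_-|+C|w| .
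\]
For small $\eps$ it follows that any fixed cone $|w_-|\le C'|w_+|$ is
invariant. Put
\[
\Theta_k(t)=\frac{\sqrt3}{2}\,k^{1/3}\int_0^t(q^z)^{1/3}dt' .
\]
Solutions in the cone satisfy $|w(t)|\ge ce^{\Theta_k(t)}|w(0)|$, and the
propagator from $t'$ to $t\ge t'$ is bounded by
$Ce^{\Theta_k(t)-\Theta_k(t')}$.

Fix $\gamma$ with $1/\sigma<\gamma<1/3$, and put $\delta_k=e^{-k^\gamma}$. By
(\ref{Wf}), the perturbation $f=\delta_k\cos kz$ gives a vector $w(0)$ in such
a cone, of size comparable to $\delta_k\eps^{-5}$. For
$f=\sum_k\delta_k\cos kz\in\mathcal G^\sigma$, the Fourier coefficients of a
linearized solution would grow faster than any power of $k$ at each $t>0$. This
proves (a).

For (b) take $f=\delta_k\cos kz$, so that $d_k=\delta_k^{1-o(1)}$. Let $\|W\|$
be the $C^1$ norm on $[0,T]\times\TT$; we may suppose that it is at most 1.
Duhamel's formula for (\ref{diff}) gives
\[
c\,\delta_k\eps^{-5}\le C\eps^{-2}\left(e^{-\Theta_k(T)}\|W\|+\|W\|^2\right).
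\]
Since $e^{-\Theta_k(T)}=o(\delta_k)$, we obtain $\|W\|\ge c\,\delta_k^{1/2}$.
\qed

\section{Canonical quantization of the fluctuations}\label{s6}

At the first order beyond the classical one, the Schr\"odinger equation
describes fluctuations $\widehat Z=(\delta\hat h,\delta\hat p)$ about a smooth
solution. They obey the canonical commutation relations at $t=0$, and their
Heisenberg equations are the linearized Hamilton equations. We write
$\widehat Z(t;\varphi)$ for these fields smeared with a smooth function
$\varphi(x)$.

We call a unit vector $\Phi$, in any representation of these relations,
\emph{admissible} on $[0,T]$ if the vectors $\widehat Z(t;\varphi)\Phi$ are
continuously differentiable in $t$, satisfy the Heisenberg equations, and obey
\begin{equation}\label{adm}
\|\widehat Z(t;\varphi)\Phi\|\le C\|\varphi\|_{H^r},\qquad0\le t\le T,
\end{equation}
for some $C$ and $r$. This only asks that the equal-time second moments be
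distributions, uniformly in time. It is much weaker than the Hadamard
condition, and it covers mixed states through their purifications.

\begin{theorem}\label{t4}
For the Hamiltonian $\mathbf H$, the fluctuations about a smooth solution have
an admissible state on some interval $[0,T]$ if and only if $J\equiv0$.
\end{theorem}

\noindent\emph{Proof.} Existence for $J\equiv0$ is proved at the end of Section
\ref{s7}. Suppose that $J\not\equiv0$ and that $\Phi$ is admissible. The
linearized frame variables $\widehat W$ are obtained from $\widehat Z$ by
spatial differentiations and, for the frame, by solving a linear ordinary
differential equation in $t$. So $\widehat W\Phi$ satisfies a bound of the form
(\ref{adm}) and the equation $\partial_t\widehat W\Phi=\mathcal L\widehat W\Phi$.
Let $\widehat A=\int\Psi_\eps(0)\cdot\widehat W(0)\,d^3x$. For $d$ large,
(\ref{pair}) and its complex conjugate give
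\[
\|\widehat A\Phi\|+\|\widehat A^\dagger\Phi\|=O(\eps^d).
\]

Take $f$ as in Lemma \ref{l1}, with $p=5$. The displacement $\delta h=0$,
$\delta K=fh$ is generated by
$\widehat B=2\int\sqrt h\,fh^{ij}\delta\hat h_{ij}(0)\,d^3x$. Therefore
$[\widehat A,\widehat B]$ is a multiple of the identity, and by (iii) its
modulus is at least $c\hbar$; the term $3f^2$ of (\ref{Wf}) is negligible
there. On the other hand $\|\widehat B\Phi\|=O(\eps^{5-3r})$ by (\ref{adm}).
The Schwarz inequality gives $c\hbar\le C\eps^{d+5-3r}$, which is impossible
for $d>3r$. \qed

Thus the failure cannot be cured by a choice of state or representation. It
occurs in the sector that \cite{MM} added to \cite{Mon}, however small the
super-momentum is.

\section{A revised frame fixing}\label{s7}

The fluid of Section \ref{s3} carries momentum although its particles are at
rest. We now keep the Gaussian time, but attach the spatial coordinates to
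particles that move with this momentum. Fix a smooth positive scalar density
$\mu(x)$, which will be their rest mass per coordinate volume, and define
\begin{equation}\label{Hmu}
\mathbf H_\mu=\int\left[\mathcal H+2(P-\mu)\right]d^3x,\qquad
P=\sqrt{\mu^2+h^{ij}J_iJ_j}\, .
\end{equation}

The integrand is linear in $\mathcal H$ and tends to $\mathcal H$ as
$\mu\to\infty$. The radicand is at least $\mu^2$, so no region of phase space
has to be excluded. By contrast, the Hamiltonians of Brown and Kucha\v{r}
\cite{BK} and of Brown and Marolf \cite{BM}, in which the same particles carry
the clocks and the labels, involve $\mathcal H^2-h^{ij}\mathcal H_i\mathcal H_j$.
At the formal level of \cite{MM}, the ordering
$\mu^2+\hat J_i^\dagger h^{ij}\hat J_j$ keeps the radicand positive, and one
again has a Schr\"odinger equation.

To find its classical limit we vary (\ref{Hmu}). With $v^i=J^i/P$,
\[
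\delta\mathbf H_\mu=\int\left[\delta\mathcal H+v^i\delta\mathcal H_i
-\frac{J^iJ^j}{P}\,\delta h_{ij}\right]d^3x .
\]
By (\ref{force}), the Hamilton equations describe a space-time with $N=1$,
$N^i=v^i$ and $\sqrt h\,T_\perp^{ij}=J^iJ^j/P$. Since $|v|<1$, we can write
\begin{equation}\label{two}
T^{\alpha\beta}=\rho_1u_1^\alpha u_1^\beta+\rho_2u_2^\alpha u_2^\beta ,
\end{equation}
where the unit time-like vectors and the densities are
\begin{equation}\label{dust}
u_1=n,\quad u_2=\frac P\mu(n+v),\quad
\rho_1=\rho-\frac P{\sqrt h},\quad \rho_2=\frac{\mu^2}{P\sqrt h}.
\end{equation}

Now $n+v=\partial_t$, so $\sqrt{-g}\,\rho_2u_2=\mu\,\partial_t$ and
$\nabla\cdot(\rho_2u_2)=0$. Moreover $n$ is geodesic, because $N=1$. The
Bianchi identity reduces to
$\nabla\cdot(\rho_1n)\,n+\rho_2\nabla_{u_2}u_2=0$. Contracting with $u_2$ shows
that the first term vanishes, and hence so does the second. We therefore have
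the Einstein equations with two dusts,
\begin{equation}\label{dusteq}
\nabla_{u_A}u_A=0,\qquad\nabla\cdot(\rho_Au_A)=0,\qquad A=1,2 .
\end{equation}

Conversely, take a solution of this system with the initial values
(\ref{dust}). Let $t$ be the proper time along $u_1$, and let the $x^i$ be
constant along $u_2$. By the Gauss lemma $u_1=n$ and $N=1$, and the shift is
the velocity $v$ of $u_2$ relative to $n$. With $\gamma=(1-|v|^2)^{-1/2}$,
conservation of the second dust gives $\sqrt h\,\rho_2\gamma=\mu$. Hence
$J=\mu\gamma v$, $P=\mu\gamma$ and $\sqrt h\,T_\perp=J\otimes J/P$, which are
the Hamilton equations of $\mathbf H_\mu$.

The density $\rho_1$ may have either sign; both densities are positive where
$\rho>|q|$ and $\mu^2<(\det h)(\rho^2-|q|^2)$. As $\mu\to\infty$ at fixed
$(h,K)$, the two densities diverge with opposite signs, their relative velocity
tends to zero, and (\ref{two}) tends to the tensor of Section \ref{s3}. The
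heat-conducting dust is thus a singular limit of two streams.

\begin{theorem}\label{t5}
Let $r\ge12$ be an integer. For every $(h,K)\in H^r\times H^r$ with $h>0$, the
Hamilton equations of $\mathbf H_\mu$ have a unique solution, on some interval
$[0,T]$, whose space-time metric is of class $C^{r-4}$. Locally in the data,
$T$ is uniform and the solution is Lipschitz with values in $C^{r-5}$. If $J=0$
initially, it solves (\ref{ham}). The fluctuations about every smooth solution
have admissible states on some time interval.
\end{theorem}

\noindent For $r>24$, Theorem \ref{t2} with $m=r-6$ shows that the same
existence statement fails for $\mathbf H$ at generic data.

\medskip
\noindent\emph{Proof.} We solve the two-dust system in wave coordinates, where
it reads
\begin{equation}\label{red}
\begin{gathered}
\Box g=F(g,\partial g,\rho_A,u_A),\qquad
\mathcal X_Au_A=b(g,u_A)\,\partial g,\\
\mathcal X_A\rho_A=\rho_A\,c(g,u_A)\cdot(\partial g,\partial_iu_A).
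\end{gathered}
\end{equation}
Here $\Box=\bar g^{\alpha\beta}\partial_\alpha\partial_\beta$, with
$\bar g^{\alpha\beta}=-g^{\alpha\beta}/g^{00}$, and
$\mathcal X_A=\partial_0+V_A^i\partial_i$, with $V_A^i=u_A^i/u_A^0$. The
functions $F,b,c$ are smooth. With $s=r-2$, the data satisfy
$g,u_A\in H^{s+1}$ and $\partial_0g,\rho_A\in H^s$. The difficulty is that the
equation for $u_A$ seems to give only $u_A\in H^s$. For a single dust this is
overcome by differentiating the Einstein equations along the flow \cite{CB,HS}.
We use a form of this idea that applies to each dust separately. In the rest of
the proof $\|\cdot\|_j$ is the $H^j$ norm.

\emph{A linear estimate.} Suppose that $\bar g,V,b$ are bounded in $H^{s+1}$,
that their time derivatives are bounded in $H^s$, and that $\mathcal X$ is
time-like. Let $\Box\phi=F$ and $\mathcal Xw=b\,\partial\phi+G$. For $j=s-1$ or
$j=s$, put $I=\|\phi\|_{j+1}+\|\partial_0\phi\|_j+\|w\|_{j+1}$. We claim that,
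for short times,
\begin{multline}\label{gain}
I(t)\le C_0\left(I(0)+\|F(0)\|_{j-1}\right)\\
+C\int_0^t\left(\|F\|_j+\|\partial_0F\|_{j-1}+\|G\|_{j+1}\right)dt',
\end{multline}
where $C_0$ depends only on the initial values of the coefficients.

The terms in $\phi$ are controlled by the energy estimate for the wave
equation. For $w$, a comparison of symbols gives, up to first order terms,
\[
\Box=\mathcal E+\mathcal X\mathcal Z,\qquad
\mathcal Z=-\partial_0+(2\bar g^{0i}+V^i)\partial_i,
\]
\[
\mathcal E=\left(\bar g^{ij}-2\bar g^{0(i}V^{j)}-V^iV^j\right)
\partial_i\partial_j .
\]
The operator $\mathcal E$ is elliptic: its symbol is $\bar g^{-1}$ evaluated on
the covector $(-V\cdot\xi,\xi)$, which annihilates a time-like vector and is
therefore space-like. Applying $\mathcal E$ to the equation for $w$, we obtain
\[
\mathcal X\left(\mathcal Ew+b\,\mathcal Z\partial\phi\right)
=b\,\partial F+\mathcal EG+\mathcal R .
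\]

The remainder $\mathcal R$ contains at most two derivatives of $\phi$, at most
two spatial derivatives of $w$, and first derivatives or second spatial
derivatives of the coefficients. The wave equation expresses $\partial_0^2\phi$
through the other derivatives and $F$. Since $H^{j-1}$ is an algebra,
$\|\mathcal R\|_{j-1}\le C(I+\|F\|_{j-1})$. We now apply the transport estimate
in $H^{j-1}$ to this equation, and in $L^2$ to the equation for $w$. We then use
\[
\|w\|_{j+1}\le C_0(\|\mathcal Ew\|_{j-1}+\|w\|_0),\qquad
\|F(t)\|_{j-1}\le\|F(0)\|_{j-1}+\int_0^t\|\partial_0F\|_{j-1}\,dt' .
\]
The elliptic constant involves only the $H^s$ norms of the coefficients, which
stay close to their initial values. Gronwall's inequality gives (\ref{gain}).

\emph{The iteration.} Take smooth data first. Given $(g,u_A,\rho_A)$, define
$(g',u_A',\rho_A')$ by solving the linear equations obtained from (\ref{red})
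as follows. The coefficients and right-hand sides are computed from the old
fields, except that the equation for $u_A'$ contains the new $\partial g'$. Let
$\mathcal N$ and $\mathcal N_1$ be the suprema on $[0,T]$ of
\[
\|g\|_{s+1}+\|\partial_0g\|_s+\sum_A\left(\|u_A\|_{s+1}+\|\rho_A\|_s\right)
\]
and of
\[
\|\partial_0^2g\|_{s-1}+\sum_A\left(\|\partial_0u_A\|_s
+\|\partial_0\rho_A\|_{s-1}\right).
\]
The estimate (\ref{gain}) with $j=s$, and the transport estimate for $\rho_A'$,
give $\mathcal N'\le C_1+TC(\mathcal N,\mathcal N_1)$, where $C_1$ depends only
on the norms of the data. The equations themselves give
$\mathcal N_1'\le C(\mathcal N,\mathcal N')$. Hence a set of the form
$\{\mathcal N\le2C_1,\ \mathcal N_1\le C_2\}$ is preserved for small $T$.

For the difference of two iterates we use (\ref{gain}) with $j=s-1$. The new
sources are $\delta F-(\delta\Box)g'$ and
$G=\delta b\,\partial g'-\delta V^i\partial_iu'$, and they have the required
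regularity because $\delta\Box$ contains no $\partial_0^2$. Denote by $\Delta$
and $\Delta_1$ the two norms of the difference, with $s-1$ in place of $s$. We
find
\[
\Delta'\le CT(\Delta+\Delta_1),\qquad\Delta_1'\le C(\Delta+\Delta').
\]
The iteration therefore contracts in the norm $\Delta+\sqrt T\Delta_1$. The same
difference estimate gives uniqueness and Lipschitz dependence in the lower
norm, and it extends the result to non-smooth data by approximation. The
Einstein constraints hold initially by (\ref{rhoq}) and (\ref{dust}), and
(\ref{dusteq}) implies $\nabla\cdot T=0$. So the wave gauge propagates, by the
standard argument \cite{CB,FR}.

\emph{Return to the fixed frame.} The equations and the Sobolev embedding show
that $g$ and $u_A$ are bounded in $C^{s-1}$ on space-time, and Lipschitz in the
data with values in $C^{s-2}$. The same holds for the flows of the $u_A$, which
define the coordinates $(t,x^i)$. In these coordinates the metric is therefore
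in $C^{s-2}=C^{r-4}$, and it is Lipschitz with values in $C^{r-5}$. Any two
solutions of class $C^8$ with the same data can be put in wave coordinates.
There they coincide, by the difference estimate, which holds for all $s\ge4$.
Since $(t,x^i)$ are determined by the flows, uniqueness follows. If $J=0$
initially, the geodesic fields $u_1$ and $u_2$ have the same initial values.
Then $v=0$ and $J=0$ at all times, and (\ref{ham}) holds.

\emph{The fluctuations.} Consider a smooth solution, and perturb its data at a
small time $t$ in a smooth direction $\varphi$. By the Lipschitz bound, applied
backwards in time, the difference quotients converge along a subsequence to a
linearized solution. Its value $\mathcal U(0,t)\varphi$ at time zero satisfies
$\|\mathcal U(0,t)\varphi\|_{L^2}\le C\|\varphi\|_{H^r}$. Linearized solutions
exist in both time directions and conserve the symplectic form, so they are
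unique.

We smear the fields by means of the symplectic form, represent those at $t=0$
in the Fock space over $L^2$, and set
$\widehat Z(t;\varphi)=\widehat Z(0;\mathcal U(0,t)\varphi)$. These operators
satisfy the Heisenberg equations, and the Fock vacuum obeys (\ref{adm}). \qed

It remains to complete the proof of Theorem \ref{t4}. About a solution $Z$ with
$J\equiv0$, the linearized equations of $\mathbf H_\mu$ differ from those of
$\mathbf H$ only by the shift $\delta N^i=h^{ij}\delta J_j/\mu$. Let $\beta^i$
be the time integral of $\delta N^i$ from the initial time. Subtracting the Lie
derivative $\pounds_\beta Z$ turns a linearized solution for $\mathbf H_\mu$
into one for $\mathbf H$, with the same data and a finite loss of derivatives.
The construction just given then provides an admissible state.

\section{Concluding remarks}

We have determined the range of validity of the semiclassical limit of gravity
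quantized in a synchronous frame. The classical equations can be solved for all
data of Gevrey order 3, and well-posedness is lost for every larger order. In
Sobolev spaces solutions generically do not exist, and at non-zero
super-momentum the quantum fluctuations have no admissible state. These
conclusions apply to every formulation whose Hamiltonian is
$\int\mathcal H\,d^3x$ on the unconstrained ADM phase space, including those of
\cite{KT,MM,GT,KMR}.

The Hamiltonian (\ref{Hmu}) removes the obstruction for all values of the
super-momentum, and it leaves the solutions of General Relativity, with or
without irrotational dust, unchanged. Its cost is a prescribed density $\mu$
and the square root of a positive quantity.

For the interpretation of the reference fluid as dark matter, (\ref{disp})
shows that a small heat flux is not a small perturbation at all wavelengths.
For a lattice quantization of $\mathbf H$ with spacing $a$, it suggests an
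instability time of order $(a/|q|)^{1/3}$, which vanishes in the continuum
limit; we have not proved a statement about any particular discretization. The
inclusion of matter fields and the non-perturbative definition of
$\widehat{\mathbf H}_\mu$ remain open.

\end{document}
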